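\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\z{{\bf z}}
\newcommand{\sect}[1]{\vskip+0.5cm{\bf #1}\par\nobreak\vskip+0.2cm}
\newcommand{\stat}[1]{\vskip+0.2cm{\bf #1}\,\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf Chevallier's question in all dimensions:}
\centerline{\bf sharp rates and the size of the exceptional set}
\end{Large}
\vskip+0.5cm

\begin{small}
{\bf Abstract.}\, We prove Chevallier's conjecture on unimodular matrices in every dimension, in a form which already excludes three good columns. For systems of linear forms we find the optimal rate of approximation by $k$ points of a basis, for every $k\ge3$. For $0<\tau<1/n$ we show that the vectors of $\R^n$ with no good bases at the rate $q^{-\tau}$ have the same Hausdorff and packing dimensions as the linear forms of uniform exponent at least $1/\tau$.
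\end{small}

\sect{1. Diophantine approximation by points of a basis.}

Let $m,n\ge1$ and $d=m+n$. A real $n\times m$ matrix $\Theta$ is called {\it totally irrational} if $\Theta x\notin\Z^n$ and $\Theta^Ty\notin\Z^m$ for all non-zero $x\in\Z^m$, $y\in\Z^n$. The main case is that of simultaneous approximation, $m=1$. Then $\Theta$ is a column $\xi\in\R^n$, and the condition says that $1,\xi_1,\dots,\xi_n$ are linearly independent over $\Z$.

We write $|\cdot|$ for the maximum norm. The {\it height} and the {\it remainder} of a point $\z=(x,y)\in\Z^m\times\Z^n$ are
$$
q(\z)=|x|,\qquad r(\z)=|\Theta x-y|.
$$
Throughout, $\varphi$ is a positive non-increasing function on $[1,\infty)$ which tends to zero. The point $\z$ is a {\it $\varphi$-approximation} if $q(\z)\ge1$ and $r(\z)\le\varphi(q(\z))$. The {\it index} of a system $\z_1,\dots,\z_k\in\Z^d$ is the greatest common divisor of its $k\times k$ minors. The system is {\it primitive} if its index is $1$, that is, if it is part of a basis of $\Z^d$.

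Denote by $E_n(\varphi)$ the set of totally irrational $\xi\in\R^n$ for which there is $\varepsilon>0$ such that
$$
\max_{1\le i\le n+1}\frac{r(\z_i)}{\varphi(q(\z_i))}\ge\varepsilon
$$
for every basis $\z_1,\dots,\z_{n+1}$ of $\Z^{n+1}$ with non-zero heights. Consecutive convergents show that $E_1(\varphi)$ is empty when $q\varphi(q)\to\infty$. Answering a question of Chevallier \cite{che}, Moshchevitin \cite{M} proved that $E_2(\varphi)$ is never empty. He added, without proof, that the same should hold for all $n\ge2$. Our first result is stronger than this, even for $n=2$.

\stat{Theorem 1.}{\it Let $n\ge2$. For every $\varphi$ and every function $F:\mathbb N\to\mathbb N$ there are $\xi\in\R^n$ with algebraically independent coordinates and $Q_0$ with the following property. If three $\varphi$-approximations have least height $q\ge Q_0$, then their index is divisible by $F(q)$.}
\vskip+0.2cm

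Take $F=2$. Then no basis contains three $\varphi$-approximations of large height. As the remainders of points with $1\le q(\z)<Q_0$ are bounded away from zero, $\xi\in E_n(\varphi)$. Three cannot be replaced by two, because consecutive best approximations are $q^{-1/n}$-approximations and form a primitive pair.

Next we determine, for all $m$, $n$ and $k\ge3$, the rate which can be guaranteed for $k$ points of a basis.

\stat{Theorem 2.}{\it Let $3\le k\le m+n$ and
$$
\sigma=\frac{\max(m+2-k,\,0)}{n}.
$$

{\rm (a)} For every totally irrational $\Theta$ and every $\varepsilon>0$ there are primitive systems of $k$ points, with arbitrarily large least height, which all satisfy $r(\z)\le\varepsilon\, q(\z)^{-\sigma}$.

{\rm (b)} Suppose that $q^\sigma\varphi(q)\to0$, however slowly. Then there is a totally irrational $\Theta$ such that, for each $N\ge1$, any $k$ $\varphi$-approximations of sufficiently large heights have index divisible by $N$.}
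\vskip+0.2cm

We turn to the size of the exceptional sets. Let $\beta_k(\Theta)$ be the supremum of the $\tau\ge0$ for which there are primitive systems of $k$ $q^{-\tau}$-approximations with arbitrarily large least height. Let $\omega_k(\Theta)$ be the supremum of the $\tau\ge0$ for which the inequalities
$$
q(\z)\le Q,\qquad r(\z)\le Q^{-\tau}
$$
have $k$ independent integer solutions for arbitrarily large $Q$. Asking instead for one non-zero solution for all large $Q$ gives the uniform exponent $\hat\omega(\Theta)$. For totally irrational $\Theta$, classical geometry of numbers gives
\begin{equation}\label{transf}
\beta_k(\Theta)\ge\omega_k(\Theta),\qquad \omega_d(\Theta)=1/\hat\omega(\Theta^T).
\end{equation}

The inequality can be far from an equality, since the points of a basis may have very different heights. For $m=1$ we always have $\omega_d\le1/n$, whereas $\beta_d=\infty$ on a residual set. (In any basis replace successively $\z_{i+1}$ by $\z_{i+1}+A_i\z_i$ with rapidly growing $A_i$, and take $(1,\xi)$ close to the direction of $\z_d$.) Nevertheless (\ref{transf}) is the only obstruction which affects dimension. Below, $\dim$ stands for either the Hausdorff dimension $\dim_H$ or the packing dimension, and all sets whose dimension is taken consist of totally irrational matrices.

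\stat{Theorem 3.}{\it For all $m,n\ge1$, $1\le k\le m+n$ and $\tau\ge0$,
$$
\dim\{\Theta:\beta_k(\Theta)\le\tau\}=\dim\{\Theta:\omega_k(\Theta)\le\tau\}.
$$}

\stat{Theorem 4.}{\it Let $n\ge2$ and $\varphi(q)=q^{-\tau+o(1)}$.

{\rm (a)} If $\tau=0$, then $\dim_HE_n(\varphi)=n-2$.

{\rm (b)} If $0<\tau<1/n$, then
$\dim E_n(\varphi)=\dim\{\xi\in\R^n:\hat\omega(\xi^T)\ge1/\tau\}$.

{\rm (c)} If $\tau=1/n$ and $q^{1/n}\varphi(q)\to\infty$, then $\dim E_n(\varphi)=n^2/(n+1)$.}
\vskip+0.2cm

If $\varphi(q)=O(q^{-1/n})$, then $E_n(\varphi)$ contains the badly approximable vectors and has dimension $n$ by \cite{S}. For $n=2$ the right-hand side in (b) has been computed \cite{BCC,DFSU}. For instance, Jarn\'{\i}k's identity and Corollary 2 of \cite{BCC} give
$$
\dim_HE_2(\varphi)=2\tau\qquad\text{for }\ 0\le\tau\le1-1/\sqrt2.
$$
We do not determine the dimension when $\log\varphi(q)/\log q$ has no limit.

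Let us mention some related work. The proof of Theorem 1 is Khintchine's construction of singular systems \cite{Kh} with a congruence added. Kleinbock, Moshchevitin, Warren and Weiss \cite[\S8.2]{KMWW} adapted that construction to restricted and inhomogeneous approximation; see also \cite{HKN}. Mirzadeh \cite{Mi} constructed a set of singular matrices of maximal dimension for which one short vector stays in a prescribed residue class. These results are not about bases. By duality, however, one can deduce from \cite{KMWW} the bare statement $E_n(\varphi)\neq\varnothing$, and from \cite{Mi} the lower bound in Theorem 4(c) for some $\varphi$.

Our main tool is Proposition 1 below. It imposes congruences on whole reduced bases of an {\it arbitrary} totally irrational matrix, while almost preserving all its successive minima and losing no dimension. It is modelled on the familiar device of inserting sparse digits into a continued fraction. We use it together with the parametric geometry of numbers of Schmidt and Summerer \cite{SS}, Roy \cite{R}, and Das, Fishman, Simmons and Urba\'nski \cite{DFSU}.

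Section 2 contains auxiliary results. Proposition 1 is proved in Sections 3 and 4, and the theorems in Sections 5--8. Section 5 can be read on its own.

\sect{2. Lemmas.}

Logarithms are to base $2$, and for matrices $|\cdot|$ is the operator norm. In Sections 2--4 implied constants depend only on $m,n$. Put
$$
g_t=\begin{pmatrix}I_m&0\\0&2^tI_n\end{pmatrix},\qquad
u_\Theta=\begin{pmatrix}I_m&0\\-\Theta&I_n\end{pmatrix},
$$
so that $u_\Theta u_Y=u_{\Theta+Y}$ and $g_tu_Y=u_{2^tY}g_t$. For $t\ge0$ consider the norm
$$
\|\z\|_{\Theta,t}=|g_tu_\Theta\z|=\max(q(\z),2^tr(\z)).
$$
Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $\Z^d$ for this norm, and put $h_i(t)=h_i(\Theta,t)=\log\lambda_i$. The functions $\log\|\z\|_{\Theta,t}$ and $h_i(t)$ are non-decreasing and $1$-Lipschitz in $t$, and $0\le h_i(t)\le t$. The first lemma collects standard facts (see \cite{C,SS}).

\stat{Lemma 1.}{\it
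{\rm (a)} We have $h_1+\dots+h_d=nt+O(1)$. There is $B\in{\rm GL}_d(\Z)$, called a reduced basis, such that $\|Bc\|_{\Theta,t}\asymp\max_i|c_i|\lambda_i$ for all $c\in\R^d$.

{\rm (b)} The matrix $\Theta$ is totally irrational if and only if $h_1(t)\to\infty$ and $t-h_d(t)\to\infty$. In this case the remainders of the columns of $B$ tend to $0$ and their heights tend to $\infty$ as $t\to\infty$.

{\rm (c)} Suppose that $h_j<h_{j+1}$ on an interval. Then the span $V_j(t)$ of the integer points of norm less than $\lambda_{j+1}$ has dimension $j$ and is constant on this interval.

{\rm (d)} If $\Theta$ is totally irrational, then $\liminf h_k(t)/t=1/(1+\omega_k)$, $\limsup h_1(t)/t=1/(1+\hat\omega)$, and {\rm(\ref{transf})} holds.}

Proof. (a) The first claim is Minkowski's second theorem. By Mahler's lemma there is a basis $B$ whose $i$-th column has norm at most $d\lambda_i$. The matrix $g_tu_\Theta B\,{\rm diag}(\lambda_i^{-1})$ is bounded and its determinant has modulus $\asymp1$, so its inverse is bounded too.

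(b) Clearly $h_1$ is bounded if and only if $r(\z)=0$ for some integer $\z\ne0$. The dual norm of $(u,v)$ is $\asymp\max(|u+\Theta^Tv|,2^{-t}|v|)$. Hence Mahler's duality theorem gives
\begin{equation}\label{dual}
t-h_d(\Theta,t)=h_1(\Theta^T,t)+O(1),
\end{equation}
and the equivalence follows. The columns of $B$ have $0<r\ll2^{h_d-t}\to0$, which forces $q\to\infty$.

(c) By continuity of the norm, $V_j(t)$ is locally constant.

(d) For $t=(1+\tau)\log Q$ the box $q\le Q$, $r\le Q^{-\tau}$ is the ball of radius $Q=2^{t/(1+\tau)}$. This gives the two limits and, with (\ref{dual}), the equality in (\ref{transf}). If $\tau<\omega_k$, then for arbitrarily large $t$ this box contains the first $k$ columns of $B$. So $\beta_k\ge\tau$ by (b). $\Box$

\stat{Lemma 2.}{\it From any finite sequence of elements of a finite group $G$ one can delete fewer than $\#G$ terms so that the product of the remaining terms, in their order, is $1$.}

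Proof. Deleting all terms gives $1$. Let $S$ be a smallest set of positions whose deletion gives $1$. Let $\pi_j$ and $\pi_j'$ be the products over the positions $\le j$ before and after the deletion. If $\#S\ge\#G$, there are $i<j$ in $S\cup\{0\}$ with $\pi_i'\pi_i^{-1}=\pi_j'\pi_j^{-1}$, that is, $\pi_i^{-1}\pi_j=(\pi_i')^{-1}\pi_j'$. Restoring the deleted terms in $(i,j]$ then leaves the product unchanged. This contradicts minimality. $\Box$

\stat{Lemma 3.}{\it Let $N\ge1$, and let $f_1,\dots,f_J$ be affine maps from $\R$ to normed spaces. There is $a\in\{1,1+N,\dots,1+JN\}$ such that $|f_i(a)|\ge|f_i(0)|/(2J+2)$ for all $i$.}

Proof. For two candidates $a<a'$ we have
$$
f_i(0)=\frac{a'f_i(a)-af_i(a')}{a'-a},\qquad\frac{a+a'}{a'-a}\le2J+2.
$$
So each $f_i$ rules out at most one of the $J+1$ candidates. $\Box$

\stat{Lemma 4.}{\it Let $M$ be a real $d\times d$ matrix with lower right $n\times n$ block $P$. Suppose that $K\ge1$ and
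$$
\det M=2^{nt},\quad|M|\le K2^t,\quad|M^{-1}|\le K,\quad|\det P|\ge2^{nt}/K.
$$
Then there is a unique decomposition
\begin{equation}\label{LU}
M=\begin{pmatrix}S&R\\0&P\end{pmatrix}u_Y,
\end{equation}
and $|S|\ll K^m$, $|R|\le K2^t$, $|P^{-1}|\ll K^n2^{-t}$.}

Proof. The lower left block of $M$ must be $-PY$, and this determines $Y$ and the decomposition. The matrix $R$ is the upper right block of $M$, and $S^{-1}$ is the upper left block of $M^{-1}$. Also $|\det S|=2^{nt}/|\det P|\le K$. It remains to use Cramer's rule in the forms $|S|\ll|\det S|\,|S^{-1}|^{m-1}$ and $|P^{-1}|\ll|P|^{n-1}/|\det P|$. $\Box$
\vskip+0.2cm

Finally we state, in our normalization, the main results of \cite{DFSU}. A {\it template} is a continuous piecewise linear map $f:[0,\infty)\to\R^d$ with
$$
f_1\le\dots\le f_d,\qquad0\le f_i'\le1,\qquad f_1+\dots+f_d=nt,
$$
such that $f_1+\dots+f_j$ is convex with integer slopes on every interval where $f_j<f_{j+1}$. We say that $\Theta$ {\it follows} $f$ if all the differences $h_i(\Theta,t)-f_i(t)$ are bounded.

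When $\Theta$ is a single row, on each linear piece of a template one group of equal components rises with total slope $1$, and the others are constant. In this case let $p(t)$ be the least index in the rising group, and let $\Delta(f,t)$ be the mean value of $d-p$ on $[0,t]$.

\stat{Theorem A \cite{DFSU}.}{\it
{\rm (a)} Every matrix follows a template, and every template is followed by a matrix.

{\rm (b)} In the case of a single row, let $\cal F$ be a Borel family of templates closed under bounded perturbations. The set of rows which follow a member of $\cal F$ has Hausdorff dimension $\sup_{f\in\cal F}\liminf_{t\to\infty}\Delta(f,t)$ and packing dimension $\sup_{f\in\cal F}\limsup_{t\to\infty}\Delta(f,t)$.}

\sect{3. Bases $B_t'$.}

Fix integers $0=T_0<T_1<\dots$ with $T_\nu-T_{\nu-1}\ge\nu^6$. We call $[T_{\nu-1},T_\nu)$ the $\nu$-th {\it stage}, and write $\nu(t)$ for the number of the stage containing $t$. Note that $\nu(t)\ll(1+t)^{1/7}$.

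\stat{Proposition 1.}{\it To every totally irrational $\Theta$ with entries in $[0,1)$ one can attach a totally irrational $\Theta'$ and matrices $B_t'\in{\rm GL}_d(\Z)$, $t=0,1,2,\dots$, with the following properties.

{\bf(i)} For all non-zero $c\in\R^d$,
$$
\log\|B_t'c\|_{\Theta',t}=\max_i\bigl(\log|c_i|+h_i(\Theta,t)\bigr)+O(\nu(t)^3).
$$
In particular $h_i(\Theta',t)=h_i(\Theta,t)+O(\nu(t)^3)$ for all $i$ and all real $t\ge0$.

{\bf(ii)} For every $N$ the sequence $B'_{T_\nu}$ is eventually constant modulo $N$.

{\bf(iii)} The map $\Theta\mapsto\Theta'$ does not lower the Hausdorff or the packing dimension of any set.}
\vskip+0.2cm

In this section we construct the $B_t'$ and verify {\bf(ii)}. Here $t$ is an integer.

Let $\Theta^{[t]}$ be obtained by rounding the entries of $\Theta$ down to multiples of $2^{-t}$. Choose, by a fixed rule, a reduced basis $B_t$ for the pair $(\Theta^{[t]},t)$, and let $\mu_1\le\dots\le\mu_d$ be the minima for this pair. The norms attached to $(\Theta^{[t]},t)$, $(\Theta,t)$ and $(\Theta^{[t+1]},t+1)$ are comparable. Hence
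\begin{equation}\label{red}
|g_tu_\Theta B_tc|\asymp\max_i|c_i|\mu_i,\qquad\log\mu_i=h_i(\Theta,t)+O(1),
\end{equation}
and the entry $(i,j)$ of the integer matrix $X_t=B_t^{-1}B_{t+1}$ has modulus at most $C\mu_j/\mu_i$, where $C=C(d)\ge1$.

Divide $\{1,\dots,d\}$ into blocks by cutting between $i$ and $i+1$ whenever $\mu_{i+1}>C\mu_i$. Then $X_t$ is block upper triangular. Changing signs of columns of $B_1,B_2,\dots$ in turn, again by a fixed rule, we make every diagonal block of every $X_t$ have determinant $1$. Since $\Theta^{[t]}$ determines the earlier roundings, {\it $B_t$ still depends only on $t$ and $\Theta^{[t]}$.}

Call a pair $(i,j)$, $i\ne j$, {\it admissible at time $t$} if the block of $i$ does not come after the block of $j$. For such a pair $\mu_i\ll\mu_j$. Let $E_{ij}$ denote the matrix units. As the groups ${\rm SL}_s(\Z)$ are generated by elementary matrices, $X_t$ lies in the group generated by the $I+E_{ij}$ with admissible $(i,j)$.

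We now run a process whose {\it state} is a pair $(t,\Gamma)$ with $\Gamma\in{\rm SL}_d(\Z)$. It starts at $(0,I)$. With each state we associate
$$
M=g_tu_\Theta\Gamma,\qquad B'=\Gamma^{-1}B_t.
$$
There are two operations. A {\it step} replaces $t$ by $t+1$, so that
$$
M\mapsto g_1M,\qquad B'\mapsto B'X_t.
$$
A {\it move} $(i,j,a)$, with $(i,j)$ admissible and $a\in\Z$, keeps $t$ and replaces $\Gamma$ by $B_t(I-aE_{ij})B_t^{-1}\Gamma$. Thus
$$
M\mapsto(I-aW)M,\qquad B'\mapsto B'(I+aE_{ij}),
$$
where $W=(g_tu_\Theta B_t)E_{ij}(g_tu_\Theta B_t)^{-1}$. The matrix $W$ has rank one, $W^2=0$, and $|W|\ll\mu_i/\mu_j\ll1$ by (\ref{red}). At each time $t$ we make finitely many moves, usually none, and then a step. We let $B_t'$ be the value of $B'$ on arrival at time $t$.

{\it Choice of the moves.} Let $N_\nu$ be the largest factorial with $N_\nu^{2d^2}\le\nu$, and let $G={\rm SL}_d(\Z/N_\nu\Z)$. Apply Lemma 2 to the sequence $X_t$, $T_{\nu-1}\le t<T_\nu$, reduced modulo $N_\nu$. For each deleted position $t$, write $X_t^{-1}$ in $G$ as a product of fewer than $\#G$ admissible matrices $I+E_{ij}$. This is possible because $G$ is finite. At time $t$ make the corresponding moves, with parameters $a\equiv1\pmod{N_\nu}$. No other moves are made.

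Modulo $N_\nu$ these moves cancel the deleted factors $X_t$, so
$$
B'_{T_\nu}\equiv B'_{T_{\nu-1}}\pmod{N_\nu}.
$$
Any $N$ divides $N_\nu$ for all large $\nu$, and {\bf(ii)} follows. Stage $\nu$ contains at most $(\#G)^2\le\nu$ moves.

{\it Choice of the parameters.} Enumerate the non-zero points of $\Z^d$ as $w_1,w_2,\dots$. In stage $\nu$ we watch the following $2\nu+1$ quantities:
\begin{itemize}
\item $\det P$, where $P$ is the lower right $n\times n$ block of $M$;
\item the vector of the last $n$ coordinates of $Mw_s$, for each $s\le\nu$;
\item the vector of the first $m$ coordinates of $w_s^TM^{-1}$, for each $s\le\nu$.
\end{itemize}
Their values after a move are affine functions of $a$, because $W$ has rank one and $(I-aW)^{-1}=I+aW$. By Lemma 3 we can choose $a\equiv1\pmod{N_\nu}$ with $1\le a\ll\nu^2$ so that the norm of each watched quantity is divided by at most $4\nu+4$. This completes the construction.

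\sect{4. Inequalities.}

We finish the proof of Proposition 1. In this section $K$ denotes bounds of the form $2^{O(\nu(t)^3)}$, which may change from line to line. In particular $K=2^{o(t)}$.

{\it The matrix $\Theta'$ and property} {\bf(i)}. The first $\nu$ stages contain at most $\nu^2$ moves, and for each of them $|(I-aW)^{\pm1}|\ll\nu^2$. Also $|g_1|=2$, $|g_1^{-1}|=1$, and a step multiplies $\det P$ by $2^n$. Therefore every state $(t,\Gamma)$ satisfies the hypotheses of Lemma 4. Write its matrix $M$ in the form (\ref{LU}).

A step does not change $Y$. Suppose that a move turns $M,P,Y$ into $\tilde M,\tilde P,\tilde Y$. Computing the lower left block of $\tilde Mu_{-Y}$ in two ways, we get
$$
\tilde P(\tilde Y-Y)=aW_{21}S,
$$
where $W_{21}$ is the lower left block of $W$. By Lemma 4, $|\tilde Y-Y|\le K2^{-t}$.

A stage with number $\mu\ge\nu(t)+2$ begins after the time $t+(\mu-1)^6$. So its moves change $Y$ by at most $2^{O(\mu^3)-(\mu-1)^6-t}$ in total. The stages $\nu(t)$ and $\nu(t)+1$ contribute at most $K2^{-t}$ from time $t$ on. Hence $Y$ converges to a limit, which we call $\Theta'$, and $|Y-\Theta'|\le K2^{-t}$ in every state. Now (\ref{LU}) gives
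\begin{equation}\label{shadow}
g_tu_\Theta\Gamma=M=Zg_tu_{\Theta'},\qquad|Z|,\,|Z^{-1}|\le K,
\end{equation}
where
$$
Z=\begin{pmatrix}S&2^{-t}R\\0&2^{-t}P\end{pmatrix}u_{2^t(Y-\Theta')},\qquad\det Z=1.
$$
Thus $g_tu_{\Theta'}B_t'=Z^{-1}g_tu_\Theta B_t$, and {\bf(i)} follows from (\ref{red}).

{\it Total irrationality.} Suppose that a non-zero integer point $w$ has remainder $0$ for $\Theta'$. Then $|Mw|\le K|w|$ by (\ref{shadow}). On the other hand, the vector of the last $n$ coordinates of $Mw=g_tu_\Theta\Gamma w$ is never zero, since $\Theta$ is totally irrational. It doubles at each step and is watched from some stage on. So $|Mw|\ge2^{t-o(t)}$, a contradiction.

Suppose next that $u+\Theta'^Tv=0$ for a non-zero integer point $w=(u,v)$. Then $|w^TM^{-1}|\le K2^{-t}|w|$ by (\ref{shadow}). But the vector of the first $m$ coordinates of $w^TM^{-1}$ is never zero, is unchanged by steps, and is eventually watched. So $|w^TM^{-1}|\ge2^{-o(t)}$, again a contradiction. Hence $\Theta'$ is totally irrational.

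{\it Property} {\bf(iii)}. Fix a cube of side $2^{-t}$, and let $\cal A$ be the set of $\Theta$ for which $\Theta'$ lies in this cube. Suppose that the processes of $\Theta_1,\Theta_2\in\cal A$ pass through the same state $(s,\Gamma)$ with $s\le t$. By (\ref{shadow}),
$$
u_{2^s(\Theta_1-\Theta_2)}=Z_1\,u_{2^s(\Theta_1'-\Theta_2')}\,Z_2^{-1},
$$
and so $|\Theta_1-\Theta_2|\le K2^{-s}$. Consequently a state $(s,\Gamma)$ leaves at most $K$ possibilities for $\Theta^{[s]}$, and hence for $B_s$.

We count the values which $\Gamma$ takes up to time $t$ as $\Theta$ runs over $\cal A$. Given the current value, the next one is determined by the time $s\le t$ of the next move, by $B_s$, and by $(i,j,a)$. This gives at most $(t+1)K$ possibilities. There are at most $\nu^2$ moves, where $\nu=\nu(t)$. So the total number of values is at most
$$
(\nu^2+1)\bigl((t+1)K\bigr)^{\nu^2}=2^{O(\nu^5+\nu^2\log(t+1))}=2^{o(t)}.
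$$
Each state $(t,\Gamma)$ leaves at most $K$ possibilities for $\Theta^{[t]}$.

We have shown that, for each $\varepsilon>0$ and all large $t$, the preimage of any cube of side $2^{-t}$ is covered by $2^{\varepsilon t}$ cubes of the same side. Applying this to covers by dyadic cubes, we see that taking preimages increases neither Hausdorff dimension nor upper box dimension. The packing dimension of a set is the infimum, over its countable covers, of the supremum of the upper box dimensions of the pieces. So it does not increase either. Proposition 1 is proved. $\Box$

\sect{5. Proof of Theorem 1.}

We prove the following statement for all $m\ge1$ and $n\ge2$. Theorem 1 is the case $m=1$.

\stat{Proposition 2.}{\it For all $\varphi$ and $F$ there are $\Theta$ with algebraically independent entries and $Q_0$ such that any $m+2$ $\varphi$-approximations with least height $q\ge Q_0$ have index divisible by $F(q)$.}

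Proof. Let $L(\Theta)=\{(x,\Theta x):x\in\R^m\}$. The integer points outside a rational subspace $V$ stay at a positive distance from $V$. Since $\varphi\to0$, there is $H(V)\ge1$ such that, whenever $L(\Theta)\subset V$,
\begin{equation}\label{out}
r(\z)>\varphi(q(\z))\quad\text{for all }\z\in\Z^d\setminus V\text{ with }q(\z)\ge H(V).
\end{equation}
In a bounded range of heights, strict inequalities of this kind persist under small perturbations of $\Theta$, since only finitely many points matter.

We construct rational matrices $\Theta_\nu$, nested closed balls ${\cal B}_\nu$ centred at $\Theta_\nu$, and increasing integers $H_\nu\ge H(U_\nu)$, where $U_\nu=L(\Theta_\nu)$. We also construct rational subspaces $V_\nu\supset U_\nu+U_{\nu+1}$ of dimension $m+1$, and put $\Lambda_\nu=V_\nu\cap\Z^d$. Start with $\Theta_1=0$, any ${\cal B}_1$, any $H_1\ge H(U_1)$ and any rational $V_0\supset U_1$ of dimension $m+1$.

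Suppose that $\Theta_\nu,{\cal B}_\nu,H_\nu,V_{\nu-1}$ are given, and put $N_\nu=F(1)F(2)\cdots F(H_\nu)$. Complete a basis of $U_\nu\cap\Z^d$ to a basis of $\Z^d$ by points $v_1,\dots,v_n$ with $v_1\in\Lambda_{\nu-1}$. Let $v$ be one of the $n$ points
$$
v_1,\quad v_1+N_\nu v_2,\quad\dots,\quad v_1+N_\nu v_n,
$$
and set $V_\nu=U_\nu+\R v$. Then
\begin{equation}\label{cong}
\Lambda_\nu=(U_\nu\cap\Z^d)+\Z v\subset\Lambda_{\nu-1}+N_\nu\Z^d.
\end{equation}

Write $v\equiv(0,\eta)$ modulo $U_\nu$, with $\eta\in\mathbb Q^n$. Put $\Theta_{\nu+1}=\Theta_\nu+\eta c^T$ with $c\in\mathbb Q^m$, so that $U_{\nu+1}\subset V_\nu$. If $c$ is small enough, then $\Theta_{\nu+1}$ is interior to ${\cal B}_\nu$, and it satisfies $r(\z)>\varphi(q(\z))$ for all integer $\z\notin V_\nu$ with $q(\z)\ge H_\nu$. Indeed, for heights at least $H(V_\nu)$ this is (\ref{out}) for $V_\nu$. For smaller heights it follows by perturbing (\ref{out}) for $\Theta_\nu$ and $U_\nu$.

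Choose $H_{\nu+1}>\max(H_\nu,H(U_{\nu+1}))$. Then choose ${\cal B}_{\nu+1}\subset{\cal B}_\nu$ so small that, for all its matrices, every $\varphi$-approximation with height in $[H_\nu,H_{\nu+1})$ lies in $\Lambda_\nu$.

Let $\Theta\in\bigcap_\nu{\cal B}_\nu$ and $Q_0=H_1$. If $H_\nu\le q<H_{\nu+1}$, then by (\ref{cong}) all $\varphi$-approximations of height at least $q$ lie in $\Lambda_\nu+N_{\nu+1}\Z^d$. As $\Lambda_\nu$ has rank $m+1$, the index of any $m+2$ of them is divisible by $N_{\nu+1}$, and hence by $F(q)$.

It remains to use the freedom in $v$ and $c$. We treat the non-zero integer polynomials $f$ in the entries one after another. Suppose that the current $f$ vanishes at $\Theta_\nu$ to order $s\ge1$. Then some partial derivative $f_*$ of order $s-1$ has non-zero gradient at $\Theta_\nu$. The $n$ possible vectors $\eta$ span $\R^n$, so the matrices $\eta c^T$ span the space of all matrices. Hence we can choose $v$, and then an arbitrarily small $c$, with $f_*(\Theta_{\nu+1})\ne0$. The order of vanishing has dropped. After finitely many steps $f$ is non-zero at the centre of the ball being chosen. We take this ball so small that $f$ has no zero in it, and pass to the next polynomial. $\Box$

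\sect{6. Proof of Theorem 2.}

Suppose first that $k\ge m+2$, so that $\sigma=0$ and $n\ge2$. Part (a) follows from Lemma 1(b). Part (b) follows from Proposition 2 with $F(q)=q!$, since the index of a system is divisible by the index of any subsystem.

From now on $k\le m+1$, and implied constants may depend on $\Theta$. Put
$$
l=k-2,\qquad e=d-l,\qquad\kappa=\frac ne=\frac1{1+\sigma}.
$$
Then $1\le l<m$ and $e>n$, so that
\begin{equation}\label{slopes}
\frac{n-1}{e-1}<\kappa<\frac n{e-1}\le1.
\end{equation}

{\bf(a)} The first $k$ columns of a reduced basis satisfy
$$
rq^\sigma\ll2^{(1+\sigma)h_k(t)-t}=2^{(h_k(t)-\kappa t)/\kappa}.
$$
By Lemma 1(b) it suffices to show that $\liminf(h_k(t)-\kappa t)=-\infty$.

If $h_{k-1}(t)=h_k(t)$ for arbitrarily large $t$, then for these $t$ we have $lh_1+eh_k\le nt+O(1)$. As $h_1\to\infty$, we are done.

Otherwise $V_{k-1}(t)$ is eventually a fixed rational subspace $V$. By total irrationality $u_\Theta V\not\subset\R^m\times\{0\}$. So the exterior product of any $k-1$ independent points of $g_tu_\Theta(V\cap\Z^d)$ has norm $\gg2^t$. Thus $h_1+\dots+h_{k-1}\ge t-O(1)$, and $(e-1)h_k\le(n-1)t+O(1)$. We conclude by (\ref{slopes}).

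{\bf(b)} For a positive integer $q$ put $t(q)=\log(q/\varphi(q))$. Then
$$
\kappa t(q)-\log q=-\kappa\log(q^\sigma\varphi(q))\to\infty.
$$
So the function $\gamma(t)=\inf\{\kappa t(q)-\log q:t(q)\ge t\}$ is non-decreasing and tends to infinity. For any matrix $\Theta'$, a $\varphi$-approximation $\z$ of large height $q$ satisfies
\begin{equation}\label{good}
\log\|\z\|_{\Theta',t}=\log q\le\kappa t-\gamma(t)\qquad\text{at }t=t(q).
\end{equation}

We define a template $f$ with $f(0)=0$, $f_1=\dots=f_l$ and $f_{l+2}=\dots=f_d$. It consists of cycles $\nu=1,2,\dots$. At the start of cycle $\nu$ we have $f_{l+1}=f_d$, and we denote the value of $f_l$ by $a_\nu$. The cycle has four phases.
$$
\begin{array}{c|ccc|l}
\text{phase}&f_l'&f_{l+1}'&f_d'&\text{the phase ends}\\ \hline
\text{I}&0&\kappa&\kappa&\text{after a time }\nu^7\\
\text{II}&0&0&n/(e-1)&\text{at an integer time }T_\nu\\
\text{III}&1/l&0&(n-1)/(e-1)&\text{when }f_l=f_{l+1}\\
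\text{IV}&0&1&(n-1)/(e-1)&\text{when }f_{l+1}=f_d
\end{array}
$$
Thus $a_{\nu+1}$ is the value of $f_{l+1}$ at the end of phase I, and $a_{\nu+1}\ge a_\nu+\kappa\nu^7$. We choose $T_\nu$ so large that phase II lasts at least $\nu^7$ and
\begin{equation}\label{late}
\gamma(T_\nu)\ge(1+l/e)\,a_{\nu+1}.
\end{equation}

On each maximal interval where $f_l<f_{l+1}$, the sum $f_1+\dots+f_l$ has slope $0$ and then $1$. The same holds for $f_1+\dots+f_{l+1}$ where $f_{l+1}<f_{l+2}$. So $f$ is a template. By Theorem A(a) some $\Theta$ follows it, and we may reduce the entries of $\Theta$ modulo $1$. Since $f_1\to\infty$ and $t-f_d\to\infty$, this matrix is totally irrational.

Apply Proposition 1 to $\Theta$ with the times $T_\nu$ just chosen. We show that $\Theta'$ has the required property. In cycle $\nu$ we have $h_i(\Theta',t)=f_i(t)+O(\nu^3)$. Let $\Lambda_\nu$ be the lattice generated by the first $l+1$ columns of $B'_{T_\nu}$. We claim that for large $\nu$ and all $t$ in cycle $\nu$,
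\begin{equation}\label{claim}
\log\|\z\|_{\Theta',t}\ge f_d(t)-O(\nu^3)\qquad\text{for all }\z\in\Z^d\setminus\Lambda_\nu.
\end{equation}

The gap $f_{l+2}-f_{l+1}$ grows at a fixed rate in phase II, is $\gg\nu^7$ in phase III, and falls to zero at a fixed rate in phase IV. So for $\Theta'$ we have $h_{l+1}<h_{l+2}$ on an interval which contains $T_\nu$ and covers phases II--IV, except for two end pieces of length $O(\nu^3)$. By Lemma 1(c), $V_{l+1}(t)$ is constant on this interval. By {\bf(i)} at $t=T_\nu$, its integer points form $\Lambda_\nu$. This gives (\ref{claim}) on the interval.

Similarly $h_l<h_{l+1}$ from a time $O(\nu^3)$ after the start of the cycle up to $T_\nu$. There $V_l(t)=V_l(T_\nu)\subset V_{l+1}(T_\nu)$, so $\log\|\z\|_{\Theta',t}\ge h_{l+1}(\Theta',t)$ for $\z\notin\Lambda_\nu$. As $f_{l+1}=f_d$ in phase I, this gives (\ref{claim}) in that phase, apart from an initial piece of length $O(\nu^3)$. On the three omitted pieces (\ref{claim}) follows from the Lipschitz property.

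Now consider $\kappa t-f_d(t)$. It equals $la_\nu/e$ in phase I. By (\ref{slopes}) it decreases in phase II, and then increases to $la_{\nu+1}/e$ in phases III and IV. Using (\ref{late}) for $\nu-1$ when $t\le T_\nu$, and for $\nu$ when $t\ge T_\nu$, we obtain
$$
\kappa t-\gamma(t)\le f_d(t)-a_\nu
$$
throughout cycle $\nu\ge2$. Since $a_\nu\gg\nu^7$, comparison of (\ref{good}) and (\ref{claim}) shows that a $\varphi$-approximation of large height $q$ lies in $\Lambda_\nu$, where $\nu$ is the cycle containing $t(q)$.

By {\bf(ii)}, the image of $\Lambda_\nu$ modulo $N$ is eventually a fixed group generated by $l+1=k-1$ elements. So any $k$ $\varphi$-approximations of large heights have index divisible by $N$. Theorem 2 is proved. $\Box$

\sect{7. Proof of Theorem 3.}

The inequality $\le$ follows from (\ref{transf}). Both sets are invariant under integer translations. So for the converse it is enough, by {\bf(iii)}, to apply Proposition 1 with $T_\nu=\nu^7$ and to show that
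$$
\beta_k(\Theta')\le\omega_k(\Theta).
$$

Let $\tau'>\omega_k(\Theta)$, and let $\z$ be a $q^{-\tau'}$-approximation to $\Theta'$ of large height $q$. Let $T$ be the largest $T_\nu$ not exceeding $(1+\tau')\log q$. Since $T_{\nu+1}/T_\nu\to1$, we have
$$
\log\|\z\|_{\Theta',T}=\log q=\frac T{1+\tau'}+o(T).
$$
On the other hand, by Lemma 1(d),
$$
h_k(\Theta,T)\ge\frac T{1+\omega_k(\Theta)}-o(T).
$$
Write $\z=B_T'c$ with $c\in\Z^d$. The error in {\bf(i)} is $o(T)$, so $c_i=0$ for all $i\ge k$. By {\bf(ii)}, all such $\z$ of large height lie modulo $2$ in one subspace of dimension $k-1$. No $k$ of them form a primitive system, and hence $\beta_k(\Theta')\le\tau'$. Theorem 3 is proved. $\Box$

\sect{8. Proof of Theorem 4.}

Now $m=1$ and $d=n+1$. Let $D(w)$ be the dimension of the set of totally irrational $\xi\in\R^n$ with $\hat\omega(\xi^T)\ge w$. The proof of the next lemma deforms templates by raising them to a power, an idea which goes back to Roy \cite{R2}.

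\stat{Lemma 5.}{\it The function $D$ is continuous on $(n,\infty)$.}

Proof. Apply Theorem A to the rows $\xi^T$. By Lemma 1, $D(w)$ is the dimension attached to the family of templates with
\begin{equation}\label{fam}
f_1(t)\to\infty,\qquad\liminf_{t\to\infty}\frac{f_1(t)+\dots+f_d(t)}{f_1(t)}\ge1+w.
\end{equation}
Here $f_1+\dots+f_d=t$. Adding a constant to all components, with the corresponding shift of time, affects neither (\ref{fam}) nor the limits of $\Delta$. So we may work with positive templates on half-lines $[t_0,\infty)$.

Given such an $f$ and a small $\varepsilon>0$, put
$$
s=\sum_if_i(t)^{1+\varepsilon},\qquad\tilde f_i(s)=f_i(t)^{1+\varepsilon}.
$$
At corresponding times $f$ and $\tilde f$ have the same equalities between components and the same rising group. Hence $\tilde f$ is a template. By the power mean inequality it satisfies (\ref{fam}) with $w$ replaced by $w_\varepsilon$, where
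$$
\frac{1+w_\varepsilon}d=\Bigl(\frac{1+w}d\Bigr)^{1+\varepsilon}.
$$

Since $ds=(1+\varepsilon)f_{p(t)}(t)^\varepsilon dt$, the number $\Delta(\tilde f,s)$ is the mean of $d-p(u)$ over $u\in[t_0,t]$ with the weight $\rho(u)=(f_{p(u)}(u)/t)^\varepsilon\le1$. Moreover
$$
\int_{t_0}^t(1-\rho(u))\,du=\sum_i\int_{f_i(t_0)}^{f_i(t)}\bigl(1-(x/t)^\varepsilon\bigr)\,dx\le(n+1)\varepsilon t.
$$
So $\Delta(\tilde f,s)=\Delta(f,t)+O_n(\varepsilon)$ for large $t$. Therefore
$$
D(w)-O_n(\varepsilon)\le D(w_\varepsilon)\le D(w).
$$
If $w<w'$ are both close to a given point of $(n,\infty)$, then $w'=w_\varepsilon$ for a small $\varepsilon$. The lemma follows. $\Box$
\vskip+0.2cm

Let $\varphi(q)=q^{-\tau+o(1)}$. Among totally irrational vectors we have
\begin{equation}\label{sandwich}
\{\xi:\beta_d(\xi)<\tau\}\subset E_n(\varphi)\subset\{\xi:\beta_d(\xi)\le\tau\}.
\end{equation}
Indeed, if $\beta_d<\tau$, then every basis of $\varphi$-approximations contains a point of bounded height, whose remainder is bounded away from zero. If $\beta_d>\tau$, then there are bases on which $r/\varphi(q)$ is arbitrarily small. By Theorem 3 and (\ref{transf}), the set on the right of (\ref{sandwich}) has dimension $D(1/\tau)$. For $\tau>0$ the set on the left has dimension $\sup_{w>1/\tau}D(w)$. With Lemma 5 this proves (b).

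In (a) the upper bound is $D(\infty)$, which for Hausdorff dimension equals $n-2$ by results of Baker \cite{B} (see also \cite[\S1.1]{BCC}). For the lower bound take $(\xi_1,\xi_2)$ from Theorem 1 with $F=2$. For almost all $(\xi_3,\dots,\xi_n)\in\R^{n-2}$ the vector $\xi$ is totally irrational. Consider a square matrix whose columns are $\varphi$-approximations to $\xi$ of heights at least $Q_0$. All $3\times3$ minors of its first three rows are even, so its determinant is even. Hence $\xi\in E_n(\varphi)$.

For (c) we use two known results. The singular vectors, that is, those with $h_1(\xi,t)-nt/d\to-\infty$, form a set of dimension $n^2/(n+1)$ \cite{CC,DFSU}. The vectors with $\hat\omega(\xi^T)>n$ form a set of the same dimension \cite{DFSU}. The rational hyperplanes have the smaller dimension $n-1$ and may be ignored. The second result and (\ref{sandwich}) give the lower bound.

If a totally irrational $\xi$ is not singular, then by Lemma 1(a) we have $h_d(t)\le nt/d+O_\xi(1)$ for arbitrarily large $t$. The columns of the corresponding reduced bases satisfy $r\ll_\xi q^{-1/n}=o(\varphi(q))$, so $\xi\notin E_n(\varphi)$. The first result now gives the upper bound. Theorem 4 is proved. $\Box$

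\end{document}
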